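\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the large deviation principle for W-random graphs\\
and for dynamical systems on them}
\author{Claude}
\date{Autonomous unpublished manuscript}
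\maketitle

\begin{abstract}
We give an elementary proof of the large deviation principle (LDP) of Dupuis and Medvedev
for W-random graphs in the cut-norm topology, for every measurable graphon $W$. One
inequality for the maximum of a likelihood over a finite set yields both the upper bound and
the compactness of the space of graphons. We show that the original formula for the rate
function needs a correction for some $W$. The corrected formula agrees with the original one
whenever the latter is a rate function. We then deduce the LDP for interacting dynamical
systems on these graphs, with bounded Lipschitz interactions.
\end{abstract}

\section{Introduction}\label{sec.intro}

A large network of coupled oscillators typically follows a deterministic continuum equation.
When the network is random, one wants to know how unlikely it is to do something else.
Dupuis and Medvedev \cite{DM} studied this question for the system
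\begin{equation}\label{KM}
\dot u^n_i=f(u^n_i,t)+\frac1n\sum_{j=1}^n X^n_{ij}D(u^n_i,u^n_j),\qquad
u^n_i(0)=g^n_i,\qquad i\in[n]:=\{1,\dots,n\}.
\end{equation}
The network is a directed W-random graph. That is, for a measurable $W:[0,1]^2\to[0,1]$,
the $X^n_{ij}$ are independent $\{0,1\}$-valued random variables with
\begin{equation}\label{edge}
\P(X^n_{ij}=1)=W^n_{ij}:=n^2\int_{Q^n_i\times Q^n_j}W,\qquad
Q^n_i=\Big[\frac{i-1}n,\frac in\Big).
\end{equation}
We encode the graph and the solution by the step functions
\[
H^n=\sum_{i,j}X^n_{ij}\one_{Q^n_i\times Q^n_j},\qquad u^n=\sum_i u^n_i\one_{Q^n_i}.
\]
The central result of \cite{DM}, Theorem~4.1 there, is an LDP for $H^n$ up to relabeling, in
the cut-norm topology. The LDP for $u^n$, Theorem~4.3 there, is derived from it.

The goal of this paper is a simpler proof. Given a graph, we tilt the edge probabilities by a
sum of $k$ small rank-one sign matrices, chosen to make this graph as likely as possible.
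Replacing one summand cannot increase the likelihood. It follows in a few lines that the
maximal log-likelihood ratio bounds both the entropy of the tilted graphon and its cut distance
from the graph (Lemma~\ref{lem.key}). There are at most $4^{nk}$ tilts, and each likelihood
ratio has mean one, so Markov's inequality gives the upper bound. The same lemma gives the
compactness needed to forget the labels. All tilts are bounded, so the values $W=0$ and
$W=1$ need no separate treatment.

The statements in \cite{DM} need two corrections. First, the function proposed there as the
rate function for graphs is not always lower semicontinuous, and the upper bound can fail
with it (see the appendix). The remedy is to minimize the entropy over the class of $W$ as
well as over the class of the target graphon. We prove the LDP in this form for every $W$, and
we show that the two formulas coincide whenever the original one is lower semicontinuous.
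Second, in the dynamical problem the graphon and the initial condition must be relabeled
together (Remark~\ref{rem.joint}).

Two lines of earlier work are relevant. The first starts with the LDP of Chatterjee and
Varadhan for Erd\H{o}s--R\'enyi graphs \cite{CV}, whose proof combines Szemer\'edi's regularity
lemma with an upper bound in the weak topology. Their method was extended to $W$ bounded away
from $0$ and $1$ by Dhara and Sen \cite{DS}, whose rate function is a lower semicontinuous
envelope, to $\log W,\log(1-W)\in L^1$ by Markering \cite{Mar}, and to block models in
\cite{BCGPS,GP}. The proof in \cite{DM} takes a different route. It uses the Laplace principle,
a variational representation, a martingale inequality for controlled graphs, convergence in
distribution on the space of graphons, the compactness theorem of Lov\'asz and Szegedy
\cite{LS}, and a chattering construction. Our proof assumes none of these results. Its tools
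are the inequalities of Markov, Jensen and Hoeffding and basic facts about Lebesgue measure
and weak convergence in $L^2$.

The second line is the theory of nonlinear large deviations. Union bounds over
subexponentially many convex sets or tilts are used by Cook and Dembo \cite{CD} and by Augeri
\cite{Aug}. The argument closest to ours is in \cite[Section~6]{Aug}, where a tilt with a large
likelihood ratio is produced by the minimax theorem. Lemma~\ref{lem.key} finds such a tilt
directly in a finite set. Its exchange step is a form of the sparse approximation argument
associated with the Frank--Wolfe method \cite{FW,Cla}. Approximating a graph by a function of
a few rank-one matrices goes back to Frieze and Kannan \cite{FK}; see also \cite{TTV}. Our lower
bound is the usual change of measure, as in \cite{CV,DM}. The idea of obtaining lower
semicontinuity from the compactness of graphons with extra data attached appears, for block
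models, in \cite{GP}.

The paper is organized as follows. Section~\ref{sec.model} lists the assumptions on
\eqref{KM}, and Section~\ref{sec.graphon} fixes the notation for graphons. The LDPs are stated
in Section~\ref{sec.ldp}. The one for graphs is proved in Section~\ref{sec.proof}, and the one
for the dynamics in Section~\ref{sec.contract}. Section~\ref{sec.gen} treats two variants of the
random graph. The appendix contains the counterexample.

\section{The model}\label{sec.model}

As in \cite{DM}, we assume that $|f|,|D|\le1$, that $f$ is continuous in $t$, and that
\[
|f(u,t)-f(u',t)|\le L_f|u-u'|,\qquad
|D(u,v)-D(u',v')|\le L_D(|u-u'|+|v-v'|).
\]
We do not need the Sobolev regularity of $D$ that is required there.

Let $\B=L^2([0,1])$, fix $T>0$, and let $\cY=C([0,T],\B)$. For a measurable
$V:[0,1]^2\to[0,1]$ and $h\in\B$, consider
\begin{equation}\label{cKM}
\partial_tu(t,x)=f(u(t,x),t)+\int_0^1V(x,y)D(u(t,x),u(t,y))\,dy,\qquad u(0,\cdot)=h.
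\end{equation}
The right-hand side is continuous in $t$ and Lipschitz in $u\in\B$ with constant $L_f+2L_D$.
By Picard's theorem, \eqref{cKM} has a unique solution $F(V,h)\in\cY$. With
$g^n=\sum_ig^n_i\one_{Q^n_i}$ we have $u^n=F(H^n,g^n)$.

A \emph{rate function} on a metric space is a $[0,\infty]$-valued function with compact level
sets. Random elements $Z^n$ satisfy the LDP with rate function $I$ and scaling sequence $n^2$ if
\[
\liminf_{n\to\infty}\frac1{n^2}\log\P(Z^n\in O)\ge-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1{n^2}\log\P(Z^n\in C)\le-\inf_CI
\]
for all open $O$ and closed $C$. The scaling sequence is $n^2$ unless we say otherwise.

\begin{assume}\label{as.ic}
The initial condition $g^n$ is independent of $H^n$, and $\{g^n\}$ satisfies the LDP in $\B$
with a rate function $K$.
\end{assume}

\section{The space of graphons}\label{sec.graphon}

Let $\iS$ be the set of measurable functions $[0,1]^2\to[0,1]$, up to null sets. We write
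$\ip\cdot\cdot$ for the inner product of $L^2$, $\|\cdot\|_p$ for the $L^p$ norm, and
$(a\otimes b)(x,y)=a(x)b(y)$. We use the cut norm in the form
\[
\|U\|=\sup_{|a|,|b|\le1}\ip{a\otimes b}{U},
\]
which is denoted by $\|U\|_{\infty\to1}$ in \cite{DM}. Clearly $\|U\|\le\|U\|_1\le\|U\|_2$.

Let $\Pi_n$ denote averaging over the cells $Q^n_i\times Q^n_j$, or over the $Q^n_i$ for
functions of one variable. Then $\Pi_nU\to U$ in $L^2$ for every $U\in L^2$. Put
$\iS^n=\Pi_n\iS$ and $W^n=\Pi_nW$. Let $\cA^n$ be the set of products $a\otimes b$ in which
$a$ and $b$ take the values $\pm1$ and are constant on each $Q^n_i$. A bilinear form on a
product of cubes attains its maximum at a pair of vertices, so
\begin{equation}\label{signs}
\|U\|=\max_{r\in\cA^n}\ip rU\quad\text{if }U=\Pi_nU,\qquad\text{and}\qquad|\cA^n|\le4^n.
\end{equation}

Let $\cP$ be the group of invertible measure preserving maps of $[0,1]$, up to null sets. Its
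elements, the \emph{relabelings}, act by $U_\sigma(x,y)=U(\sigma(x),\sigma(y))$ and
$g_\sigma=g\circ\sigma$, and they preserve all the norms above. We use the standard fact that a
finite measurable partition of $[0,1]$ can be relabeled into a partition into consecutive
intervals. Set
\[
\delta(U,V)=\inf_{\sigma\in\cP}\|U_\sigma-V\|,\qquad \hat V=\{U\in\iS:\delta(U,V)=0\}.
\]
The classes $\hat V$ form a metric space $(\hat\iS,\delta)$. (In \cite{DM} the classes are
introduced as orbits of $\cP$. Orbits at distance zero must be identified for $\delta$ to be a
metric.) The following facts are well known.

\begin{lem}\label{lem.weak}
In $\iS$, convergence in the cut norm implies weak convergence in $L^2$. If
$U_{\sigma_j}\to U'$ in the cut norm, with $U,U'\in\iS$ and $\sigma_j\in\cP$, then
$U_{\sigma_j}\to U'$ in $L^2$.
\end{lem}

\begin{proof}
The set $\iS$ is bounded in $L^2$, and the products $a\otimes b$ span a dense subspace. This
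proves the first claim. In the second, it gives $\|U'\|_2\le\|U\|_2$. The inverses of the
$\sigma_j$ give the opposite inequality. Weak convergence with equal norms is strong convergence.
\end{proof}

\section{The LDPs}\label{sec.ldp}

For $v,w\in[0,1]$ and $V,W\in\iS$ let
\[
R(v\Vert w)=v\log\frac vw+(1-v)\log\frac{1-v}{1-w},\qquad
\Upsilon(V,W)=\int_{[0,1]^2}R(V\Vert W),
\]
where $0\log(0/w)=0$, and $v\log(v/0)=\infty$ for $v>0$. The function $R$ is nonnegative,
jointly convex and lower semicontinuous. Define
\begin{equation}\label{rate}
I(\hat V)=\inf_{V'\in\hat V,\ W'\in\hat W}\Upsilon(V',W'),\qquad
I_0(\hat V)=\inf_{V'\in\hat V}\Upsilon(V',W).
\end{equation}
The function used in \cite{DM} is $I_0$.

\begin{thm}\label{thm.graph}
Let $W\in\iS$ be arbitrary.
\begin{enumerate}
\item[(i)] $I$ has compact level sets, and $\{\hat H^n\}$ satisfies the LDP on $\hat\iS$ with rate
function $I$.
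\item[(ii)] $I$ is the largest lower semicontinuous function below $I_0$. In particular,
$I=I_0$ whenever $I_0$ is a rate function.
\item[(iii)] If $\log W$ and $\log(1-W)$ are integrable, then
$I(\hat V)=I_0(\hat V)=\inf_{\sigma\in\cP}\Upsilon(V_\sigma,W)$.
\end{enumerate}
\end{thm}

For symmetric graphons, the identification of the envelope in (iii) is due to Markering
\cite{Mar}. The appendix shows that $I_0$ cannot replace $I$ in (i) for all $W$.

For the dynamical model, give $\cX=\iS\times\B$ the distance $\|U-V\|+\|g-h\|_2$. A relabeling
acts on both components of an element of $\cX$ at once, and on $\cY$ in the variable $x$. We
form the metric spaces $\hat\cX$ and $\hat\cY$ in the same way as $\hat\iS$, and write $\sim$ for
membership in the same class.

\begin{lem}\label{lem.cont}
The map $F:\cX\to\cY$ is continuous and induces a continuous map $\hat\cX\to\hat\cY$.
\end{lem}

\begin{thm}\label{thm.dyn}
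Let $W\in\iS$ and let Assumption~\ref{as.ic} hold. Then $\{\hat u^n\}$ satisfies the LDP on
$\hat\cY$ with rate function
\[
J(\hat u)=\inf\big\{\Upsilon(V,W')+K(g):\ F(V,h)\in\hat u,\ \ (W',h)\sim(W,g)\big\},
\]
where the infimum is over $V,W'\in\iS$ and $g,h\in\B$.
\end{thm}

\begin{rem}\label{rem.joint}
The formula in \cite[Theorem~4.3]{DM} adds the cost of the class of the graphon to the cost of
the class of the initial condition. It agrees with $J$ for constant $W$, but not in general.
Take $f=0$, $D=1$, $g=\one_{[0,1/2)}$, $g^n=\Pi_ng$ and $W(x,y)=g(x)$. Then $u^n\to(1+t)g$
uniformly over the possible graphs. The graphon $V=1-W$ lies in $\hat W$, so
$I_0(\hat V)+K(g)=0$. Yet $F(V,g)=g+t(1-g)$ is not equivalent to $(1+t)g$, and a small
neighborhood of its class has probability zero for large $n$.
\end{rem}

\section{The proof of Theorem~\ref{thm.graph}}\label{sec.proof}

\subsection{The most likely tilt}

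For $U\in\iS$ and a bounded measurable $\phi$ on $[0,1]^2$, put
\[
\Lambda(\phi,U)=\int_{[0,1]^2}\log(1-U+Ue^\phi),\qquad
\Theta_\phi U=\frac{Ue^\phi}{1-U+Ue^\phi}\in\iS .
\]
For $w\in[0,1]$, the function $\ell(s)=\log(1-w+we^s)$ satisfies
$R(\ell'(s)\Vert w)=s\ell'(s)-\ell(s)$ and $\ell''=\ell'(1-\ell')\le\frac14$. Hence
\begin{align}
\Upsilon(\Theta_\phi U,U)&=\ip\phi{\Theta_\phi U}-\Lambda(\phi,U),\label{dual}\\
\Lambda(\phi+\psi,U)&\le\Lambda(\phi,U)+\ip\psi{\Theta_\phi U}+\tfrac18\|\psi\|_\infty^2.
\label{taylor}
\end{align}
Both $\ell$ and $\ell'$ are smooth functions of $(w,s)\in[0,1]\times[-\lambda,\lambda]$. So for
each $\lambda>0$ there is a constant $\kappa_\lambda$ such that, for $|\phi|\le\lambda$ and
$U,U'\in\iS$,
\begin{equation}\label{lip}
\|\Theta_\phi U-\Theta_\phi U'\|_1+
\big|\Upsilon(\Theta_\phi U,U)-\Upsilon(\Theta_\phi U',U')\big|\le\kappa_\lambda\|U-U'\|_1 .
\end{equation}

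\begin{lem}\label{lem.key}
Let $H,U\in\iS^n$, $\lambda>0$ and $k\in\N$. Let $\phi$ maximize
$\cL(\phi)=\ip\phi H-\Lambda(\phi,U)$ over the finite set
\[
\Phi=\Big\{\frac\lambda k(r_1+\dots+r_k):\ r_1,\dots,r_k\in\cA^n\Big\}.
\]
Then
\[
\Upsilon(\Theta_\phi U,U)+\lambda\|H-\Theta_\phi U\|\le\cL(\phi)+\frac{\lambda^2}{2k}.
\]
\end{lem}

\begin{proof}
Write $\phi=\frac\lambda k\sum_ir_i$ and $V=\Theta_\phi U$. By \eqref{signs} there is
$r\in\cA^n$ with $\ip r{H-V}=\|H-V\|$. Replacing $r_i$ by $r$ adds $\psi_i=\frac\lambda k(r-r_i)$
to $\phi$ and gives another element of $\Phi$. By maximality and \eqref{taylor},
\[
0\ge\cL(\phi+\psi_i)-\cL(\phi)\ge\ip{\psi_i}{H-V}-\frac{\lambda^2}{2k^2}.
\]
Since $\sum_i\psi_i=\lambda r-\phi$, summing over $i$ gives
$\lambda\|H-V\|\le\ip\phi{H-V}+\lambda^2/(2k)$. Now add \eqref{dual}.
\end{proof}

\subsection{Bounds for labeled graphs}

For $A\subset\iS$, let $A^\eps$ be the set of $V\in\iS$ with $\|H-V\|<\eps$ for some $H\in A$.

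\begin{lem}\label{lem.bounds}
For all $A\subset\iS$, $V\in\iS$ and $\eps>0$,
\begin{align}
\limsup_{n\to\infty}\frac1{n^2}\log\P(H^n\in A)&\le-\inf_{A^\eps}\Upsilon(\cdot,W),\label{upper}\\
\liminf_{n\to\infty}\frac1{n^2}\log\P(\|H^n-V\|<\eps)&\ge-\Upsilon(V,W).\label{lower}
\end{align}
\end{lem}

\begin{proof}
In \eqref{upper} we may assume that the infimum is positive. Take
$0<c<\inf_{A^\eps}\Upsilon(\cdot,W)$ and $\lambda=c/\eps$. Then
$\Upsilon(U,W)+\lambda\|H-U\|\ge c$ for all $H\in A$ and $U\in\iS$. Apply Lemma~\ref{lem.key} to
$H^n$ and $W^n$ with $k=\lceil\sqrt n\,\rceil$, and use \eqref{lip} to replace $W^n$ by $W$. If
$H^n\in A$, the maximizer satisfies
\[
c\le\Upsilon(\Theta_\phi W,W)+\lambda\|H^n-\Theta_\phi W\|\le\cL(\phi)+\eta_n,
\]
where $\eta_n=\lambda^2/(2k)+(1+\lambda)\kappa_\lambda\|W^n-W\|_1\to0$. On the other hand, each
fixed $\phi\in\Phi$, with values $\phi_{ij}$ on the cells, satisfies
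\begin{equation}\label{mean}
\E\,e^{n^2\cL(\phi)}=\prod_{i,j}
\frac{\E\,e^{\phi_{ij}X^n_{ij}}}{1-W^n_{ij}+W^n_{ij}e^{\phi_{ij}}}=1 .
\end{equation}
By Markov's inequality,
\[
\P(H^n\in A)\le\sum_{\phi\in\Phi}\P\big(\cL(\phi)\ge c-\eta_n\big)\le4^{nk}e^{-n^2(c-\eta_n)}.
\]
Since $nk=o(n^2)$, this proves \eqref{upper}.

In \eqref{lower} we may assume that $\Upsilon(V,W)<\infty$. Let $p_n$ be the probability in
question, and let $q_n$ be the probability of the same event when the edge probabilities are
given by $\Pi_nV$. Hoeffding's inequality \cite{Hoe} says that an average of $N$ independent
variables, each confined to an interval of length one, exceeds its mean by $t$ or more with
probability at most $e^{-2Nt^2}$. Apply it to $\ip r{H^n}$ for each $r\in\cA^n$, with $t=\eps/2$.
Once $\|\Pi_nV-V\|<\eps/2$, \eqref{signs} gives $1-q_n\le4^ne^{-n^2\eps^2/2}\to0$.

The relative entropy of the new law of the graph with respect to the old one is
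$n^2\Upsilon(\Pi_nV,\Pi_nW)$. We use Jensen's inequality twice, first on the event and its
complement and then on each cell:
\[
q_n\log\frac1{p_n}-\log2\le R(q_n\Vert p_n)\le n^2\,\Upsilon(\Pi_nV,\Pi_nW)\le n^2\,\Upsilon(V,W).
\]
Dividing by $n^2$ gives \eqref{lower}.
\end{proof}

\subsection{Forgetting the labels}

The next lemma is a version of the compactness theorem of \cite{LS} that keeps track of $W$.
The function $g$ is needed only in Section~\ref{sec.contract}; for Theorem~\ref{thm.graph} take
$g=0$.

\begin{lem}\label{lem.compact}
Let $g\in\B$ and let $\{V_j\}\subset\iS$. There are $V',W'\in\iS$, $g'\in\B$ and
$\sigma_j\in\cP$ such that, along a subsequence,
\[
\|(V_j)_{\sigma_j}-V'\|+\|W_{\sigma_j}-W'\|_2+\|g_{\sigma_j}-g'\|_2\to0 .
\]
Moreover, $\Upsilon(V',W')\le\limsup_j\Upsilon(V_j,W)$.
\end{lem}

\begin{proof}
Measure triples by the sum of the three norms in the statement, and let $\rho$ be the resulting
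distance minimized over a common relabeling. We claim that the triples $(V,W,g)$, $V\in\iS$, form
a totally bounded set for $\rho$.

Fix $\lambda\in\N$ and choose $m$ with $\|W-\Pi_mW\|_2+\|g-\Pi_mg\|_2\le1/\lambda$. Given $V$,
choose $n$ with $\|V-\Pi_nV\|\le1/\lambda$. Apply Lemma~\ref{lem.key} with $H=\Pi_nV$,
$U=\frac12$ and $k=\lambda^2$. Here $\cL\le\log2$, because $vs\le\log(1+e^s)$ for $v\in[0,1]$.
So $\|\Pi_nV-\Theta_\phi U\|\le2/\lambda$, and $(V,W,g)$ is within $4/\lambda$ of
$(\Theta_\phi U,\Pi_mW,\Pi_mg)$. The $2k$ sign functions that define $\phi$, together with the
intervals $Q^m_i$, divide $[0,1]$ into $4^km$ sets, some possibly empty. The last triple consists
of step functions for this partition, and after a relabeling the sets are intervals. Triples of
step functions on $4^km$ intervals, with values bounded by $1+\|\Pi_mg\|_\infty$, depend
continuously on the lengths and the values. They therefore form a compact set, which does not
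depend on $V$. This proves the claim.

Pass to a subsequence in which consecutive triples $(V_j,W,g)$ are at $\rho$-distance less than
$2^{-j}$. Relabeling them one after another, we make them a Cauchy sequence in norm. The second
and third components then converge in $L^2$. Along a further subsequence, the first components
$V'_j=(V_j)_{\sigma_j}$ converge weakly in $L^2$ to some $V'\in\iS$. The cut norm is a supremum
of weakly continuous functionals, so $\|V'_j-V'\|\le\sup_{i\ge j}\|V'_j-V'_i\|\to0$.

Finally, $\Upsilon$ is jointly convex and, by Fatou's lemma, lower semicontinuous in the
$L^2$ norm. So it is weakly lower semicontinuous. Since
$\Upsilon(V'_j,W_{\sigma_j})=\Upsilon(V_j,W)$, the last assertion follows.
\end{proof}

\begin{lem}\label{lem.recover}
Let $V',W',W_j\in\iS$ with $\Upsilon(V',W')<\infty$ and $\|W_j-W'\|_1\to0$, and let $\eps>0$. For
all large $j$ there is $V_j\in\iS$ with $\|V_j-V'\|_1<\eps$ and
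$\Upsilon(V_j,W_j)<\Upsilon(V',W')+\eps$.
\end{lem}

\begin{proof}
On $\{0<W'<1\}$ let $\phi$ be $\log\frac{V'(1-W')}{(1-V')W'}\in[-\infty,\infty]$, truncated to
$[-\lambda,\lambda]$. Elsewhere $V'=W'$ a.e., and we put $\phi=0$. Then $\Theta_\phi W'$ lies
between $W'$ and $V'$, so $\Upsilon(\Theta_\phi W',W')\le\Upsilon(V',W')$. Also
$\Theta_\phi W'\to V'$ a.e.\ as $\lambda\to\infty$. Fix $\lambda$ with
$\|\Theta_\phi W'-V'\|_1<\eps$, take $V_j=\Theta_\phi W_j$, and use \eqref{lip}.
\end{proof}

\subsection{Completion of the proof}

The last two lemmas have the following consequences.
\begin{enumerate}
\item[(a)] If $\limsup_j\Upsilon(U_j,W)\le c$, then a subsequence of $\{\hat U_j\}$ converges to a
point at which $I\le c$.
\item[(b)] If $I(\hat V)<\infty$, there are $U_j\in\iS$ with $\hat U_j\to\hat V$ and
$\limsup_j\Upsilon(U_j,W)\le I(\hat V)$.
\end{enumerate}
Statement (a) follows from Lemma~\ref{lem.compact}, since $W'\in\hat W$. For (b), take $V',W'$
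within $\eps$ of the infimum in \eqref{rate}. By Lemma~\ref{lem.weak}, $W_{\sigma_j}\to W'$ in
$L^1$ for some $\sigma_j\in\cP$. Apply Lemma~\ref{lem.recover} with $W_j=W_{\sigma_j}$, and
relabel $V_j$ by $\sigma_j^{-1}$. This gives $U\in\iS$ with $\delta(U,V)<\eps$ and
$\Upsilon(U,W)<I(\hat V)+2\eps$.

\medskip\noindent\emph{Level sets.} Suppose that $I(\hat V_j)\le c<\infty$ for all $j$. By (b)
there are $U_j$ with $\delta(U_j,V_j)<1/j$ and $\Upsilon(U_j,W)<c+1/j$. By (a), a subsequence of
$\{\hat V_j\}$ converges in $\{I\le c\}$.

\medskip\noindent\emph{Lower bound.} Let $O$ be open and let $\hat V\in O$ with
$I(\hat V)<\infty$. The classes $\hat U_j$ from (b) eventually lie in $O$. Apply \eqref{lower} to
a small ball around $U_j$, and let $j\to\infty$.

\medskip\noindent\emph{Upper bound.} Let $C$ be closed, let $A=\{V:\hat V\in C\}$, and let
$c=-\limsup_n n^{-2}\log\P(H^n\in A)$. We may assume that $c<\infty$. By \eqref{upper} there are
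$U_j\in A^{1/j}$ with $\Upsilon(U_j,W)<c+1/j$. The limit point given by (a) lies in $C$, so
$\inf_CI\le c$. This proves (i).

\medskip\noindent\emph{Comparison with $I_0$.} We have $I\le I_0$, and $I$ is lower
semicontinuous by (i). If $I'\le I_0$ is lower semicontinuous and $I(\hat V)<\infty$, then (b)
gives $I'(\hat V)\le\liminf_jI_0(\hat U_j)\le I(\hat V)$. This proves (ii).

For (iii), let $V'\in\hat V$ and $W'\in\hat W$. By Lemma~\ref{lem.weak} there are relabelings
with $V_{\pi_j}\to V'$ and $W_{\sigma_j}\to W'$ a.e. In particular, $W'$ has the same distribution
as $W$, so $0<W'<1$ a.e. Hence $R(V_{\pi_j}\Vert W_{\sigma_j})\to R(V'\Vert W')$ a.e. These
functions are bounded by $-\log W_{\sigma_j}-\log(1-W_{\sigma_j})$. The bounds are integrable and
identically distributed, hence uniformly integrable. Therefore
\[
\inf_\sigma\Upsilon(V_\sigma,W)\le\Upsilon(V_{\pi_j},W_{\sigma_j})\to\Upsilon(V',W').
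\]
So $\inf_\sigma\Upsilon(V_\sigma,W)\le I(\hat V)\le I_0(\hat V)\le\inf_\sigma\Upsilon(V_\sigma,W)$.
\qed

\section{Applying the contraction principle}\label{sec.contract}

\subsection{Proof of Lemma~\ref{lem.cont}}

Fix $v=F(V,h)$ and let $u=F(U,g)$. Put
\[
Z_t(x,y)=D(v(t,x),v(t,y)),\qquad e_t(x)=\int_0^1(U-V)(x,y)\,Z_t(x,y)\,dy .
\]
Subtracting the two equations and applying Gronwall's inequality, we get
\[
\sup_{t\le T}\|u(t)-v(t)\|_2\le e^{(L_f+2L_D)T}\Big(\|g-h\|_2+\int_0^T\|e_t\|_2\,dt\Big).
\]
The function $\Pi_mZ_t$ is bounded by $1$ and is constant in $y$ on each $Q^m_j$. Also,
$\int_0^1\big|\int_{Q^m_j}(U-V)\,dy\big|\,dx\le\|U-V\|$. Since $|e_t|\le1$, it follows that
\[
\|e_t\|_2^2\le\|e_t\|_1\le\|Z_t-\Pi_mZ_t\|_1+m\|U-V\|\qquad\text{for every }m .
\]
Thus $\|e_t\|_2\to0$ for each $t$ as $\|U-V\|\to0$. By dominated convergence, $F$ is continuous
at $(V,h)$.

By uniqueness of solutions, $F$ commutes with relabelings. If $\hat z_j\to\hat z$ in $\hat\cX$,
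then suitable relabelings of the $z_j$ converge to $z$, so the same relabelings of the $F(z_j)$
converge to $F(z)$. This shows that the induced map is well defined and continuous. \qed

\subsection{Proof of Theorem~\ref{thm.dyn}}

We first show that the classes of $(H^n,g^n)$ satisfy the LDP on $\hat\cX$ with rate function
\[
\mathcal I(\hat z)=\inf\big\{\Upsilon(V,W')+K(g):\ (V,h)\in\hat z,\ \ (W',h)\sim(W,g)\big\}.
\]
Write $\Psi(V,g)=\Upsilon(V,W)+K(g)$. Statements (a) and (b) hold for pairs, with $\Psi$ and
$\mathcal I$ in place of $\Upsilon(\cdot,W)$ and $I$, and with $c<\infty$.

For (a), let $\limsup_j\Psi(U_j,g_j)\le c$. Since $K$ has compact level sets, we can pass to a
subsequence along which both terms of $\Psi$ converge and $g_j\to g$, with
$K(g)\le\lim_jK(g_j)$. Apply Lemma~\ref{lem.compact} with this $g$. Along a further subsequence,
the classes of $(U_j,g_j)$ converge to that of $(V',g')$, where $(W',g')\sim(W,g)$ and
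$\Upsilon(V',W')+K(g)\le c$.

For (b), take $V,h,W',g$ within $\eps$ of the infimum. By Lemma~\ref{lem.weak} there are
$\sigma_j$ with $W_{\sigma_j}\to W'$ and $g_{\sigma_j}\to h$ in $L^2$. For large $j$, take $V_j$
from Lemma~\ref{lem.recover} and let $U$ be its relabeling by $\sigma_j^{-1}$. The class of $(U,g)$
is within $2\eps$ of $\hat z$, and $\Psi(U,g)<\mathcal I(\hat z)+2\eps$.

The compactness of the level sets follows from (a) and (b) as before. By \eqref{lower} and
Assumption~\ref{as.ic}, the pair $(H^n,g^n)$ lies in a given neighborhood of $(U,g)$ with
probability at least $\exp\{-n^2(\Psi(U,g)+o(1))\}$. Together with (b), this gives the lower bound.

For the upper bound, let $A\subset\cX$ be the preimage of a closed set $C\subset\hat\cX$. We may
assume that $c=-\limsup_nn^{-2}\log\P((H^n,g^n)\in A)$ is finite. Fix $\eps>0$. Cover the compact
set $\{K\le c+1\}$ by finitely many open balls $B_i$, with centers $h_i$ in this set and radii
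less than $\eps$, such that $K\ge K(h_i)-\eps$ on the closure $\bar B_i$. Let $A_i$ be the set of
$V$ with $(V,h)\in A$ for some $h\in B_i$. By independence,
\[
\P((H^n,g^n)\in A)\le\P\Big(g^n\notin\bigcup_iB_i\Big)+\sum_i\P(H^n\in A_i)\,\P(g^n\in\bar B_i).
\]
The first term decays with exponential rate at least $c+1$. So \eqref{upper} and
Assumption~\ref{as.ic} show that $\inf_{A_i^\eps}\Upsilon(\cdot,W)+K(h_i)-\eps\le c$ for some $i$.
Thus $\Psi\le c+2\eps$ at some point within $2\eps$ of $A$. Letting $\eps\to0$ and applying (a), we
get $\inf_C\mathcal I\le c$.

The contraction principle \cite[Theorem~4.2.1]{DZ} states that a continuous map between metric
spaces carries an LDP to an LDP, whose rate function is the infimum of the original one over
preimages. By Lemma~\ref{lem.cont} it applies to $F$, and the resulting rate function is $J$. \qed

\section{Generalizations}\label{sec.gen}

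The law of the graph was used only in Lemma~\ref{lem.bounds}. We record two variants for which
that lemma, and hence Theorem~\ref{thm.graph}, remains true. Together they give an LDP for
undirected graphs with an arbitrary reference graphon, a case left open in \cite{Mar}.

\subsection{Other edge probabilities}

Let the edge probabilities be given by any $W_n\in\iS^n$ with $\|W_n-W\|_1\to0$. The proof of
\eqref{upper} is unchanged. For \eqref{lower}, let $0<\eta<\eps/4$. For large $n$,
Lemma~\ref{lem.recover} gives $V_n$ with $\|V_n-V\|_1<\eta$ and
$\Upsilon(V_n,W_n)<\Upsilon(V,W)+\eta$. Use $\Pi_nV_n$ in place of $\Pi_nV$. It is eventually
within $\eps/2$ of $V$, and $\Upsilon(\Pi_nV_n,W_n)\le\Upsilon(V_n,W_n)$. Finally, let $\eta\to0$.

\subsection{Undirected graphs}

Let $W_n$ and $W$ be symmetric, let the $X^n_{ij}$ with $i\le j$ be independent, and put
$X^n_{ji}=X^n_{ij}$. Then Theorem~\ref{thm.graph} holds on the classes of symmetric graphons,
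with scaling sequence $n^2/2$. Indeed, the conclusions of Lemmas~\ref{lem.compact} and
\ref{lem.recover} preserve symmetry. In Lemmas~\ref{lem.key} and \ref{lem.bounds}, replace each
$a\otimes b\in\cA^n$ by $\frac12(a\otimes b+b\otimes a)$, which keeps \eqref{signs} valid for
symmetric $U$. Identity \eqref{mean} becomes $\E\,e^{n^2\cL(\phi)/2}\le1$, since the diagonal
factors are at most one by Jensen's inequality. In the lower bound, leave the diagonal edge
probabilities unchanged, which moves the new graphon by at most $1/n$ in $L^1$. The bound on the
relative entropy and the exponent in Hoeffding's inequality are then both halved.

\section{Appendix: $I_0$ need not be a rate function}

Let $W(x,y)=\frac12\one_{\{x<y\}}$. Let $\tau(x)=2x \bmod 1$, and let $\gamma$ equal $\frac12$ on
$[0,\frac12)$ and $1$ on $[\frac12,1]$. As random variables on $[0,1]$, $\tau$ and $\gamma$ are
independent, and $\tau$ is uniform. Put
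\[
V(x,y)=\gamma(x)\one_{\{\tau(x)<\tau(y)\}},\qquad W'(x,y)=\tfrac12\one_{\{\tau(x)<\tau(y)\}} .
\]
We show that $I(\hat V)\le\frac14\log2$ and $I_0(\hat V)=\infty$.

Choose $\pi_m\in\cP$ that carries $\tau^{-1}(Q^m_i)$ onto $Q^m_i$ for each $i$. Then
$|\pi_m-\tau|\le1/m$, so $W_{\pi_m}\to W'$ a.e.\ and $W'\in\hat W$. Hence
$I(\hat V)\le\Upsilon(V,W')=\frac14\log2$.

Suppose that $U\in\hat V$ and $\Upsilon(U,W)<\infty$. Then $U=0$ a.e.\ on $\{x\ge y\}$. By
Lemma~\ref{lem.weak}, $V_{\sigma_j}\to U$ in $L^1$ for some $\sigma_j\in\cP$. Write
$\tau_j=\tau\circ\sigma_j$ and $\gamma_j=\gamma\circ\sigma_j$. Then
\[
\one_{\{\tau_j(x)<\tau_j(y)\}}=\min(2V_{\sigma_j},1)\to\min(2U,1)\quad\text{in }L^1 .
\]
The limit is at most $1$, has integral $\frac12$ and vanishes on $\{x\ge y\}$, so it equals
$\one_{\{x<y\}}$. Integrating in $y$, we find that $\tau_j(x)\to x$ in $L^1$. Integrating
$V_{\sigma_j}\to U$ in $y$, we find that $\gamma_j(1-\tau_j)$ converges in $L^1$. So $\gamma_j$
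converges in measure to a function $\gamma_\infty$. Each pair $(\tau_j,\gamma_j)$ has the law of
$(\tau,\gamma)$, and therefore so does $(x,\gamma_\infty(x))$. Thus $\gamma_\infty$ is a
nonconstant function of $x$ that is independent of $x$, which is impossible. Hence
$I_0(\hat V)=\infty$. By Theorem~\ref{thm.graph}(ii), $I_0$ is not lower semicontinuous.

The upper bound also fails with $I_0$. By the lower bound in Theorem~\ref{thm.graph}(i), if
$\eps_n\to0$ slowly enough, then
\[
\liminf_{n\to\infty}\frac1{n^2}\log\P\big(\delta(H^n,V)<\eps_n\big)\ge-\tfrac14\log2 .
\]
Let $C$ consist of $\hat V$ and of the classes of all $\{0,1\}$-valued $H\in\iS^n$ with
$\delta(H,V)<\eps_n$, $n\in\N$. Only finitely many points of $C$ lie outside any neighborhood of
$\hat V$, so $C$ is closed. By Lemma~\ref{lem.weak}, every graphon equivalent to such an $H$ is
$\{0,1\}$-valued, so $I_0(\hat H)\ge\frac12\log2$. Therefore $\inf_CI_0\ge\frac12\log2$, and the
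upper bound for $C$ with $I_0$ would contradict the last display.

\end{document}
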